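\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
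\newcommand{\bo}{\mathbf{1}}
\newcommand{\bze}{\mathbf{0}}
\newcommand{\pbar}{\overline{\mathbf{p}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cs}{c^{\star}}
\newcommand{\ms}{\mu_{\star}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Non-cooperative KPP systems: a short proof]{Non-cooperative Fisher--KPP systems: a short proof of spreading and of the existence of traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Girardin's theorems on persistence, traveling waves and spreading for non-cooperative Fisher--KPP systems. All lower bounds come from one differential inequality for a local average of the logarithm of the solution. Waves of every speed $c\geq c^\star$ are then obtained at once, by placing a source ahead of the front and sending it to infinity. The proof needs no Harnack inequality, no principal eigenvalue of a differential operator and no construction of sub-solutions. It also removes the monotonicity assumption on the competition term from the existence theorem.
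\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A population made of $N$ phenotypes that diffuse, mutate into one another and compete is commonly modeled by
\[
\partial_t u_i-d_i\partial_{xx}u_i=\sum_{j=1}^N l_{i,j}u_j-u_i\sum_{j=1}^N c_{i,j}u_j,\qquad i=1,\dots,N.
\]
For $N=1$, this is the equation of Fisher \cite{Fisher} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}, whose theory rests on the comparison principle. For $N\geq2$, competition destroys that principle. Girardin \cite{G1} showed that the main scalar conclusions hold nonetheless, for a large class of competition terms. The population spreads at a speed $\cs$ determined by the linear part, and $\cs$ is the minimal speed of traveling waves.

We reprove these results using two ideas. First, in a window moving at a speed below $\cs$, a suitable average of the functions $\ln u_i$ increases whenever it is very negative (Proposition \ref{prop:key}). Second, this remains true for super-solutions. We may therefore add a nonnegative source to the wave equation, which excludes the trivial fixed point, and still control the back of the front (Proposition \ref{prop:exist}).

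\subsection{Notations}

We write $[N]=\{1,\dots,N\}$. Vectors and matrices are in bold type, $|\cdot|$ is the euclidean norm, $\bo=(1,\dots,1)^T$, and $\circ$ is the component-wise product. Inequalities, and minima of vectors, are understood component-wise. A vector is \emph{positive}, $\bv\gg\bze$, if all its components are. For $\bz\in\R^N$ we set $\osc\bz=\max_iz_i-\min_iz_i$.

A matrix is \emph{essentially nonnegative} if its off-diagonal entries are nonnegative. If $\mathbf A$ is essentially nonnegative and irreducible, $\lambda_{PF}(\mathbf A)$ is its Perron--Frobenius eigenvalue and $\bn_{PF}(\mathbf A)$ the associated positive unit eigenvector. This eigenvalue is algebraically simple, has a positive left eigenvector, is the only eigenvalue with a nonnegative eigenvector, and is strictly increasing in each diagonal entry.

\subsection{Setting of the problem}

Let $N\geq 2$, let $\bD=\diag(d_1,\dots,d_N)$ with $d_i>0$, let $\bL=(l_{i,j})$ be a real $N\times N$ matrix and let $\bc\in C^1(\R^N,\R^N)$. We study
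\begin{equation}\tag{$E_{KPP}$}\label{E}
\partial_t\bu-\bD\partial_{xx}\bu=\bff(\bu),\qquad\bff(\bv)=\bL\bv-\bc(\bv)\circ\bv,
\end{equation}
under the assumptions of \cite{G1}:
\begin{enumerate}[label=$(H_{\arabic*})$]
\item $\bL$ is essentially nonnegative and irreducible;
\item $\bc(\bv)\geq\bze$ for all $\bv\geq\bze$;
\item $\bc(\bze)=\bze$;
\item there are $\underline\alpha\geq1$, $\delta\geq1$ and $\underline{\bc}\gg\bze$ such that $c_i(\bv)\geq\underline c_i|\bv|^\delta$ whenever $\bv\geq\bze$, $|\bv|\geq\underline\alpha$ and $(\bL\bv)_i\geq0$.
\end{enumerate}
We set
\[
k(\mu)=\lambda_{PF}(\mu^2\bD+\bL),\qquad\lambda=k(0)=\lambda_{PF}(\bL).
\]

A \emph{solution} of \eqref{E} is nonnegative, classical for $t>0$ and bounded on each strip $(0,T)\times\R$. Its initial datum $\bu_0\in L^\infty$ is attained in $L^1_{loc}$. A \emph{super-solution} is a $C^{1,2}$ function with $\partial_t\bu-\bD\partial_{xx}\bu\geq\bff(\bu)$. A \emph{steady state} is a nonnegative classical solution of $-\bD\bu''=\bff(\bu)$ in $\R$.

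\begin{defn*}
A \emph{traveling wave} with speed $c\geq0$ is a bounded positive solution $\bp\in C^2(\R,\R^N)$, called its \emph{profile}, of
\begin{equation}\tag{$TW[c]$}\label{TW}
-\bD\bp''-c\bp'=\bff(\bp),
\end{equation}
such that $\bp(+\infty)=\bze$ and $\liminf_{\xi\to-\infty}p_i(\xi)>0$ for some $i$.
\end{defn*}

\subsection{Main results}

The statements are numbered as in \cite{G1}. The central ones are Theorems \ref{thm:dich} ii), \ref{thm:TW} and \ref{thm:spread}. We prove the others as well, so that nothing has to be quoted from \cite{G1}.

\begin{thm}[Strong positivity]\label{thm:pos}
A solution with nonzero initial datum is positive for $t>0$. Nonzero steady states are positive.
\end{thm}

\begin{thm}[Absorbing set]\label{thm:abs}
There is $\kappa>0$ such that every solution satisfies, for all $i\in[N]$,
\[
u_i\leq\max(\kappa,\sup u_{0,i}),\qquad\limsup_{t\to+\infty}\sup_{x\in\R}u_i(t,x)\leq\kappa.
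\]
In particular, bounded steady states take values in $[0,\kappa]^N$.
\end{thm}

\begin{thm}[Extinction or persistence]\label{thm:dich}\leavevmode
\begin{enumerate}[label=\roman*)]
\item If $\lambda<0$, every solution tends to $\bze$ exponentially fast, uniformly in space.
\item If $\lambda>0$, there is $\nu>0$ such that, for every solution with nonzero initial datum and every bounded interval $I$,
\[
\liminf_{t\to+\infty}\inf_{x\in I}\min_{i}u_i(t,x)\geq\nu.
\]
In particular, bounded nonzero steady states take values in $[\nu,\kappa]^N$.
\end{enumerate}
\end{thm}

\begin{thm}[Steady states]\label{thm:steady}
There is no bounded positive steady state if $\lambda<0$, nor if $\lambda=0$ and $\bc(\alpha\bn_{PF}(\bL))\neq\bze$ for all $\alpha>0$. If $\lambda>0$, there is a constant positive steady state.
\end{thm}

In the next three theorems, $\lambda>0$ and
\[
\cs=\min_{\mu>0}\frac{k(\mu)}{\mu}>0.
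\]

\begin{thm}[Traveling waves]\label{thm:TW}\leavevmode
\begin{enumerate}[label=\roman*)]
\item A traveling wave with speed $c\geq 0$ exists if and only if $c\geq\cs$.
\item Every profile satisfies $\bp\leq\kappa\bo$.
\item Every profile satisfies $\liminf_{\xi\to-\infty}\min_ip_i(\xi)\geq\nu$.
\item Every profile satisfies $\bp'\ll\bze$ in a neighborhood of $+\infty$.
\end{enumerate}
\end{thm}

\begin{thm}[Spreading speed]\label{thm:spread}
Every solution with nonzero initial datum satisfies
\[
\liminf_{t\to+\infty}\inf_{|x|\leq ct}\min_iu_i(t,x)\geq\nu\quad\text{for all }c\in[0,\cs).
\]
If $\bu_0$ vanishes on a half-line $(x_0,+\infty)$, then
\[
\lim_{t\to+\infty}\sup_{x>y}|\bu(t,x+ct)|=0\quad\text{for all }c>\cs\text{ and }y\in\R.
\]
\end{thm}

\begin{thm}[Estimates for $\cs$]\label{thm:est}
The minimum defining $\cs$ is attained at a unique $\ms>0$. Moreover, if $d_1\leq\dots\leq d_N$, the following hold.
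\begin{enumerate}[label=\roman*)]
\item $2\sqrt{d_1\lambda}\leq\cs\leq2\sqrt{d_N\lambda}$, and both inequalities are strict if $d_1<d_N$.
\item $\cs>2\sqrt{d_il_{i,i}}$ whenever $l_{i,i}>0$.
\item Let $r_j=\sum_il_{i,j}$, and let $\langle d\rangle$ and $\langle r\rangle$ be the averages of $(d_j)$ and $(r_j)$ with weights proportional to $\bn_{PF}(\ms^2\bD+\bL)$. If $\langle r\rangle\geq0$, then $\cs\geq2\sqrt{\langle d\rangle\langle r\rangle}$.
\end{enumerate}
\end{thm}

Two statements are stronger than in \cite{G1}. There, waves are constructed only if the Jacobian matrix $D\bc(\bv)$ is nonnegative for all $\bv\geq\bze$, and the sequel \cite{G2} considers existence likely to fail without some such assumption. Theorem \ref{thm:TW} needs none. Also, the lower bound in Theorem \ref{thm:spread} does not depend on $c$, a point left open in \cite[Section 7]{G1}.

\begin{rem*}
We have made explicit some conditions that are tacit in the arXiv version of \cite{G1}: solutions are bounded on strips, persistence concerns nonzero data, and the steady states excluded when $\lambda<0$ are the bounded ones. The last condition is necessary. Take $N=2$, $\bD=\bI$, $\bL=\left(\begin{smallmatrix}-2&1\\1&-2\end{smallmatrix}\right)$ and $\bc(\bv)=(v_1-v_2)^2\bo$. Then $(H_1)$--$(H_4)$ hold, $\lambda=-1$, and $\cosh(x)\bo$ is a steady state.
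\end{rem*}

\subsection{Related results in the literature}

\subsubsection{KPP systems}
Earlier results under stronger structural assumptions are due to Barles, Evans and Souganidis \cite{BES}, Wang \cite{Wang}, and Griette and Raoul \cite{GR}.

In \cite{G1}, the lower bounds combine generalized principal eigenvalues of elliptic systems with the parabolic Harnack inequality of F\"oldes and Pol\'a\v cik \cite{FP}. Waves with $c>\cs$ are trapped between an explicit super-solution and an explicit sub-solution. A further argument, based on an elliptic Harnack inequality, reaches $c=\cs$.

The shortest earlier proof of spreading that we know is Girardin's \cite{G3}. It uses a Harnack inequality and Gaussian estimates to bound the solution from below by that of a cooperative system, and then applies principal spectral theory. Girardin and Nadin \cite{GN} construct pulsating waves. They also rely on a Harnack inequality, and they treat the critical speed separately. Both papers are written for linear $\bc$, and both cover periodic media, which we do not.

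\subsubsection{Origin of the arguments}
Estimating a weighted integral of $\ln u$ with a weighted Poincar\'e inequality is Nash's method for lower bounds on heat kernels \cite{Nash,FS}. Weighted sums of logarithms are classical in persistence theory for ordinary differential equations \cite{Hof}. Without its remainder term, Lemma \ref{lem:mean} ii) is the inequality of Friedland and Karlin \cite{FK} and of Donsker and Varadhan \cite{DV}.

Applying Schauder's theorem to an integral form of the wave equation is standard \cite{Ma,Wang}, and so is normalizing by a translation \cite{BNPR}. Our source term plays a role similar to that of the fixed lower barrier in Weinberger's recursion \cite{Wein}.

The proof of Theorem \ref{thm:TW} iv) is that of \cite{G1}, with an explicit kernel in place of the Harnack inequality. The routine parts (Sections \ref{sec:abs}, \ref{sec:ext}, \ref{sec:steady}, \ref{sec:spread} and \ref{sec:est}) are shortened versions of arguments in \cite{G1}. What we believe to be new is Proposition \ref{prop:key} and its use in Proposition \ref{prop:exist}.

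\section{Strong positivity and absorbing set}\label{sec:abs}

We use the maximum principle \cite[Chapter 3]{PW} in the following two forms.
\begin{itemize}
\item \emph{Weak form.} Let $\mathbf A(t,x)$ be bounded and essentially nonnegative. If $\partial_t\bw-\bD\partial_{xx}\bw\geq\mathbf A\bw$, if $\bw$ is bounded from below on strips and if $\bw(0,\cdot)\geq\bze$, then $\bw\geq\bze$. The same holds for a single equation.
\item \emph{Strong form.} Let $\bh(t,x)$ be locally bounded. If $\bw\geq\bze$ satisfies $\partial_t\bw-\bD\partial_{xx}\bw\geq\bL\bw-\bh\circ\bw$ and one component vanishes at $(t_1,x_1)$ with $t_1>0$, then $\bw=\bze$ for $t\leq t_1$.
\end{itemize}
The strong form with $\bh=\bc(\bu)$ gives Theorem \ref{thm:pos}. Applied to $\bp(x-ct)$, it shows that a nonnegative solution of $-\bD\bp''-c\bp'\geq\bL\bp-\bh\circ\bp$ in $\R$ is either null or positive.

Fix $\kappa>\max(\underline\alpha,|\bL|/\min_i\underline c_i)$, where $|\bL|$ is the operator norm. Then
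\begin{equation}\label{eq:sat}
f_i(\bv)<0\quad\text{whenever }\bv\geq\bze\text{ and }v_i\geq\kappa.
\end{equation}
Indeed, if $(\bL\bv)_i<0$ this follows from $(H_2)$. Otherwise $(H_4)$ gives $f_i(\bv)\leq|\bv|(|\bL|-\underline c_i\kappa)<0$.

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Let $b=\max(\kappa,\sup u_{0,i})$. By \eqref{eq:sat}, $(u_i-b)_+$ is a sub-solution of the heat equation with null initial datum, so $u_i\leq b$. Thus $\bu$ is bounded, and by compactness there is $\varepsilon>0$ such that $f_i(\bu)\leq-\varepsilon$ wherever $u_i\geq\kappa$. The same argument now applies to $(u_i-\kappa-(b-\kappa)\e^{-\varepsilon t/b})_+$.
\end{proof}

With standard local well-posedness, this bound also shows that every bounded $\bu_0\geq\bze$ generates a unique global solution.

We fix $\Lambda>0$ such that $|l_{i,i}|+c_i\leq\Lambda$ and $|\partial_{v_i}f_i|\leq\Lambda$ on $[0,\kappa+1]^N$ for all $i$. Then $\bL+\Lambda\bI$ is a nonnegative matrix, and
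\begin{equation}\label{eq:Lambda}
\bff(\bv)\geq-\Lambda\bv\ \text{ on }[0,\kappa+1]^N,\qquad\bff(\bv)\leq\Lambda(\kappa\bo-\bv)\ \text{ on }[0,\kappa]^N.
\end{equation}
For the second inequality, raise $v_i$ to $\kappa$ and use \eqref{eq:sat}.

\section{Extinction and persistence}

\subsection{Extinction}\label{sec:ext}

Since $\bff(\bu)\leq\bL\bu$, the weak maximum principle gives $\bu\leq C\e^{\lambda t}\bn_{PF}(\bL)$ for some $C>0$. This proves Theorem \ref{thm:dich} i).

\subsection{Averaging the components}

In the rest of this section, $\lambda>0$. Since $k(\mu)\geq\lambda+\mu^2\min_id_i$, the function $k(\mu)/\mu$ tends to $+\infty$ as $\mu\to0^+$ and as $\mu\to+\infty$. Hence it attains a positive minimum $\cs$ at some $\ms>0$, and it takes every value $c\geq\cs$.

Let $\bn$ and $\bmm$ be positive right and left eigenvectors of $\ms^2\bD+\bL$ with $\bmm^T\bn=1$. Set
\[
w_i=m_in_i,\qquad\overline d=\bmm^T\bD\bn=\sum_iw_id_i,\qquad\overline r=\bmm^T\bL\bn.
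\]
The weights $w_i$ are positive and sum to $1$. With these weights, $\cs$ is given by Fisher's formula.

\begin{lem}\label{lem:mean}\leavevmode
\begin{enumerate}[label=\roman*)]
\item We have $\cs=2\ms\overline d$ and $\overline r=\ms^2\overline d$. Hence $\cs=2\sqrt{\overline d\,\overline r}$.
\item There is $\gamma>0$ such that, for all $\bv\gg\bze$, with $z_i=\ln(v_i/n_i)$,
\[
\sum_iw_i\frac{(\bL\bv)_i}{v_i}\geq\overline r+\gamma(\osc\bz)^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) A simple eigenvalue is differentiable, and $k'(\ms)=2\ms\bmm^T\bD\bn$. At a minimum of $k(\mu)/\mu$ we have $k'(\ms)=k(\ms)/\ms=\cs$. Finally, $\ms^2\overline d+\overline r=k(\ms)=2\ms^2\overline d$.

ii) Let $b_{i,j}=m_il_{i,j}n_j$, so that the left-hand side is $\sum_{i,j}b_{i,j}\e^{z_j-z_i}$ and $\overline r=\sum_{i,j}b_{i,j}$. The $i$-th row and the $i$-th column of $(b_{i,j})$ have the same sum, namely $(k(\ms)-\ms^2d_i)w_i$. Therefore $\sum_{i,j}b_{i,j}(z_j-z_i)=0$, and
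\[
\sum_iw_i\frac{(\bL\bv)_i}{v_i}-\overline r=\sum_{i\neq j}b_{i,j}\left(\e^{z_j-z_i}-1-(z_j-z_i)\right)\geq\frac12\sum_{i\neq j}b_{i,j}(z_j-z_i)_+^2.
\]
By irreducibility, a path of fewer than $N$ steps $i\to j$ with $b_{i,j}>0$ leads from a smallest component of $\bz$ to a largest one. One of these steps has $z_j-z_i\geq\osc\bz/N$.
\end{proof}

\subsection{Persistence}

\begin{prop}\label{prop:key}
Let $s\in[0,\cs)$. There are $R_s>0$, $\nu_s>0$ and, for each $\eta>0$, a time $T_s(\eta)>0$ with the following property. If $\bu$ is a super-solution in $[0,+\infty)\times\R$ with $\bze\ll\bu\leq(\kappa+1)\bo$, and if $\bu(0,\cdot)\geq\eta\bo$ on $[-R_s,R_s]$, then
\[
\bu(t,x)\geq\nu_s\bo\quad\text{for all }t\geq T_s(\eta)\text{ and }|x|\leq st.
\]
\end{prop}

\begin{proof}
Let $|c|\leq s$. It is enough to bound $\bu(t,ct)$ from below. All constants in the proof are independent of $c$, $\bu$ and $\eta$. Define $\varepsilon>0$ by $3\varepsilon=\overline r-s^2/(4\overline d)$, which is possible by Lemma \ref{lem:mean} i).

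\emph{Step 1: taking logarithms.} Set
\[
\bU(t,y)=\bu(t,y+ct),\qquad\sigma=\frac{c}{2\overline d},\qquad z_i=\ln\frac{U_i}{n_i}+\sigma y,\qquad Z=\sum_iw_iz_i,
\]
and note that $|\sigma|\leq\ms$. Primes denote derivatives in $y$. Dividing the inequality $\partial_tU_i\geq d_iU_i''+cU_i'+f_i(\bU)$ by $U_i$ gives
\[
\partial_tz_i\geq d_iz_i''+(c-2\sigma d_i)z_i'+d_i(z_i')^2+d_i\sigma^2-c\sigma+\frac{(\bL\bU)_i}{U_i}-c_i(\bU).
\]
We average with the weights $w_i$. We have $\overline d\sigma^2-c\sigma=-c^2/(4\overline d)$, and the term $\sigma y$ does not affect $\osc\bz$. So Lemma \ref{lem:mean} ii) yields
\begin{equation}\label{eq:Z}
\partial_tZ\geq J'+Q+3\varepsilon-\max_ic_i(\bU),
\end{equation}
where
\[
J=\sum_iw_id_iz_i'+\sum_iw_i(c-2\sigma d_i)z_i,\qquad Q=\sum_iw_id_i(z_i')^2+\gamma(\osc\bz)^2.
\]
By the choice of $\sigma$, the coefficients $w_i(c-2\sigma d_i)$ sum to zero. The second sum in $J$ is therefore at most $2\cs\osc\bz$ in absolute value. By the Cauchy--Schwarz inequality,
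\[
J^2\leq C_1Q,\qquad C_1=\overline d+4(\cs)^2/\gamma.
\]

\emph{Step 2: averaging in space.} Let $\varphi(y)=R^{-1/2}\cos(\pi y/(2R))$. From now on, integrals are over $[-R,R]$ unless otherwise indicated. We have $\int\varphi^2=1$ and $\int(\varphi')^2=\pi^2/(4R^2)$. Fix $R=R_s$ so large that $2C_1\int(\varphi')^2\leq\varepsilon$, and define
\[
H(t)=\int\varphi^2Z(t,\cdot).
\]
Integration by parts and Young's inequality give
\[
\int\varphi^2J'=-2\int\varphi\varphi'J\geq-\frac12\int\varphi^2Q-\varepsilon.
\]
Hence, by \eqref{eq:Z},
\begin{equation}\label{eq:H}
\frac{\mathrm dH}{\mathrm dt}\geq2\varepsilon+\frac12\int\varphi^2Q-\int\varphi^2\max_ic_i(\bU).
\end{equation}

\emph{Step 3: absorbing the competition term.} Since $\varphi$ decreases on $[0,R]$,
\[
\varphi(y)^2\left(Z(t,y)-Z(t,0)\right)^2\leq R\int_0^R\varphi^2(Z')^2\quad\text{for }y\in[0,R],
\]
and likewise on $[-R,0]$. As $H$ is the mean of $Z$ for the weight $\varphi^2$, we obtain the Poincar\'e inequality
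\[
\int\varphi^2(Z-H)^2\leq\int\varphi^2(Z-Z(t,0))^2\leq R^2\int\varphi^2(Z')^2.
\]
Moreover, $(Z')^2\leq Q/\min_id_i$ and $0\leq\max_iz_i-Z\leq\osc\bz\leq\sqrt{Q/\gamma}$. Thus, for a constant $C_2$,
\begin{equation}\label{eq:P}
\int\varphi^2\left(\max_iz_i-H\right)^2\leq C_2\int\varphi^2Q.
\end{equation}

On $[-R,R]$ we have $U_i\leq n_i\e^{z_i+\ms R}$. By $(H_3)$, we can fix $A\geq\sqrt{2\Lambda C_2}$ such that $\max_ic_i(\bU)\leq\varepsilon$ at all points of $[-R,R]$ where $\max_iz_i\leq-A$. Suppose that $H(t)\leq-2A$. At the remaining points, $\max_iz_i-H\geq A$ and $\max_ic_i(\bU)\leq\Lambda$. So, in both cases,
\[
\max_ic_i(\bU)\leq\varepsilon+\frac{\Lambda}{A^2}\left(\max_iz_i-H\right)^2.
\]
Inserting this in \eqref{eq:H} and using \eqref{eq:P}, we find that
\[
\frac{\mathrm dH}{\mathrm dt}\geq\varepsilon\quad\text{whenever }H\leq-2A.
\]
Since $H(0)\geq\sum_iw_i\ln(\eta/n_i)$, there is a time $\tau\geq0$, depending on $\eta$ but not on $c$ or $\bu$, such that $H(t)\geq-2A$ for all $t\geq\tau$.

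\emph{Step 4: the pointwise bound.} Let $t\geq\tau$. All the $z_j$ are bounded from above on $[-R,R]$ by a constant, because $\bU\leq(\kappa+1)\bo$. The lower bound on $H$ therefore gives $\int\varphi^2z_i\geq-C_3$ for each $i$. Since $\varphi^2\leq1/R$ and $\varphi$ is even, Jensen's inequality yields
\[
\int U_i(t,\cdot)\geq R\int\varphi^2U_i(t,\cdot)\geq Rn_i\e^{-C_3}.
\]
By \eqref{eq:Lambda}, $\e^{\Lambda t}u_i$ is a super-solution of the heat equation with diffusivity $d_i$. If $\Gamma_i$ is the corresponding heat kernel at time $1$, then
\[
u_i(t+1,c(t+1))\geq\e^{-\Lambda}\int\Gamma_i(c-y)U_i(t,y)\,\mathrm dy\geq\e^{-\Lambda}\,\Gamma_i(\cs+R)\,Rn_i\e^{-C_3}.
\]
We take for $\nu_s$ the minimum over $i$ of the right-hand side, and $T_s(\eta)=\tau+1$.
\end{proof}

We define $\nu=\nu_0$.

\begin{cor}\label{cor:pers}
Let $\bu$ be a positive super-solution such that $\bu\leq(\kappa+1)\bo$ for $t\geq t_0>0$, and let $c\in[0,\cs)$. Then $\bu(t,x)\geq\nu\bo$ for all large $t$ and all $|x|\leq ct$.
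\end{cor}

\begin{proof}
Fix $s\in(c,\cs)$. By Proposition \ref{prop:key}, $\bu(t,x)\geq\nu_s\bo$ for large $t$ and $|x|\leq s(t-t_0)$. Let $T=T_0(\nu_s)$. If $t$ is large and $|x|\leq ct$, then $|x|+R_0\leq s(t-T-t_0)$, so $\bu(t-T,x+\cdot)\geq\nu_s\bo$ on $[-R_0,R_0]$. Proposition \ref{prop:key} with speed $0$ gives $\bu(t,x)\geq\nu\bo$.
\end{proof}

By Theorems \ref{thm:pos} and \ref{thm:abs}, the corollary applies to every solution with nonzero initial datum. Taking $c=\cs/2$ proves Theorem \ref{thm:dich} ii).

\section{Existence of positive steady states}\label{sec:steady}

This section proves Theorem \ref{thm:steady} and is not used later. The case $\lambda<0$ follows from extinction.

Let $\lambda=0$, let $\bv$ be a bounded positive steady state, and let $\alpha>0$ be the least number with $\bv\leq\alpha\bn_{PF}(\bL)$. Since $\bv''$ is bounded, suitable translates of $\bv$ converge in $C^2_{loc}$ to a steady state $\tilde\bv$ such that $\bw=\alpha\bn_{PF}(\bL)-\tilde\bv$ is nonnegative and has a component vanishing at $0$. We have $-\bD\bw''-\bL\bw=\bc(\tilde\bv)\circ\tilde\bv\geq\bze$. Hence $\bw=\bze$ and $\bc(\alpha\bn_{PF}(\bL))=\bze$.

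Let $\lambda>0$, let $\bmm_0=\bn_{PF}(\bL^T)$, and let $\Psi(\bv)=\bv+\bff(\bv)/(2\Lambda)$. By \eqref{eq:Lambda}, $\bv/2\leq\Psi(\bv)\leq\kappa\bo$ on $[0,\kappa]^N$. By $(H_3)$, if $\eta>0$ is small, then $\bmm_0^T\bff(\bv)\geq0$ whenever $\bv\geq\bze$ and $\bmm_0^T\bv\leq2\eta$. So $\Psi$ maps the compact convex set $\{\bv\in[0,\kappa]^N:\bmm_0^T\bv\geq\eta\}$ into itself. Brouwer's theorem gives a nonzero constant steady state, which is positive by Theorem \ref{thm:pos}.

\section{Traveling waves}

In this section, $\lambda>0$ and we prove Theorem \ref{thm:TW}.

\subsection{Nonexistence and bounds}

\begin{lem}\label{lem:back}
Let $c>0$, and let $\bp\in C^2(\R,[0,\kappa]^N)$ be nonzero and satisfy $-\bD\bp''-c\bp'\geq\bff(\bp)$. Then $\bp$ is positive, and $\bp\geq\nu\bo$ in a neighborhood of $-\infty$.
\end{lem}

\begin{proof}
Positivity follows from the strong maximum principle. Then apply Corollary \ref{cor:pers} to the super-solution $\bp(x-ct)$ at $x=0$.
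\end{proof}

Let $\bp$ be a traveling wave with speed $c$, and let $\bu(t,x)=\bp(x-ct)$. Theorem \ref{thm:abs} gives $\bp\leq\kappa\bo$, which is ii). If $c<s<\cs$, then $\bu(t,st)=\bp((s-c)t)\to\bze$, contrary to Corollary \ref{cor:pers}. Hence $c\geq\cs$, and Lemma \ref{lem:back} gives iii).

\subsection{Existence of traveling waves}

Fix $c\geq\cs$ and set $M=\Lambda+1$. The Green function of $-d_i\partial_{\xi\xi}-c\partial_\xi+M$ on $\R$ is
\[
G_i(\xi)=\frac1{\omega_i}\exp\left(-\frac{c\xi+\omega_i|\xi|}{2d_i}\right),\qquad\omega_i=\sqrt{c^2+4d_iM}.
\]
For bounded continuous $\bh$, the function $\bG*\bh=(G_i*h_i)_{i\in[N]}$ is the unique bounded solution of $-\bD\bp''-c\bp'+M\bp=\bh$. Since $|G_i'|\leq C_4G_i$ for some constant $C_4$,
\begin{equation}\label{eq:grad}
|(G_i*h_i)'|\leq C_4\,G_i*h_i\quad\text{if }h_i\geq0.
\end{equation}
For $\mu\geq0$ such that $M+c\mu-d_i\mu^2>0$, direct integration gives
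\begin{equation}\label{eq:exp}
G_i*\e^{-\mu\xi}=\frac{\e^{-\mu\xi}}{M+c\mu-d_i\mu^2}.
\end{equation}

\begin{prop}\label{prop:exist}
There is a traveling wave with speed $c$.
\end{prop}

\begin{proof}
Fix $0<\beta<\min(\nu,\kappa)$ and $\mu>0$ with $k(\mu)=c\mu$, and let
\[
\pbar(\xi)=\beta\e^{-\mu\xi}\bn_{PF}(\mu^2\bD+\bL).
\]
Then $\pbar\ll\beta\bo$ on $(0,+\infty)$. The $i$-th component of $(M\bI+\bL)\pbar$ equals $(M+c\mu-d_i\mu^2)\overline p_i$, and it is positive because $\bL+\Lambda\bI$ is nonnegative. So \eqref{eq:exp} gives
\begin{equation}\label{eq:barriers}
\bG*\left((M\bI+\bL)\pbar\right)=\pbar,\qquad\bG*(M\kappa\bo)=\kappa\bo.
\end{equation}

\emph{Step 1: a problem with a source.} For $a\geq0$, let $\chi_a(\xi)=\min(1,(\xi-a)_+)$. We solve
\begin{equation}\label{eq:forced}
-\bD\bp''-c\bp'=\bff(\bp)+\chi_a\,(\pbar-\bp)
\end{equation}
in the set
\[
\mathcal F=\left\{\bp\in C(\R,\R^N):\bze\leq\bp\leq\min(\kappa\bo,\pbar)\right\}.
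\]
For $\bp\in\mathcal F$, let $\bF[\bp]=M\bp+\bff(\bp)+\chi_a(\pbar-\bp)$. The source term $\chi_a(\pbar-\bp)$ is nonnegative and at most $\pbar-\bp$. It is also at most $\kappa\bo-\bp$, because $\pbar\leq\kappa\bo$ on the support of $\chi_a$. Hence, by \eqref{eq:Lambda} and $(H_2)$,
\begin{align*}
\bze\leq\bF[\bp]&\leq M\bp+(\Lambda+1)(\kappa\bo-\bp)=M\kappa\bo,\\
\bF[\bp]&\leq(\Lambda\bI+\bL)\bp+\pbar\leq(M\bI+\bL)\pbar.
\end{align*}
By \eqref{eq:barriers}, the map $\bp\mapsto\bG*\bF[\bp]$ sends $\mathcal F$ into itself.

The set $\mathcal F$ is convex and closed for locally uniform convergence. The map is continuous by dominated convergence. Its image is uniformly Lipschitz by \eqref{eq:grad}, hence relatively compact. By the Schauder--Tychonoff theorem, it has a fixed point $\bp_a\in\mathcal F$, which is a $C^2$ solution of \eqref{eq:forced}.

The null function does not solve \eqref{eq:forced}, and the source term is nonnegative. So Lemma \ref{lem:back} applies, and $\bp_a\geq\nu\bo$ near $-\infty$.

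\emph{Step 2: removing the source.} Since $\beta<\nu$ and $\bp_a\ll\beta\bo$ on $(0,+\infty)$, there is a largest point $\xi_a$ at which $\max_ip_{a,i}=\beta$, and $\xi_a\leq0$. The translate $\bp_a(\cdot+\xi_a)$ therefore solves \eqref{TW} on $(-\infty,a)$. By \eqref{eq:grad} and the equation, these translates are bounded in $C^2$ there, uniformly in $a$. Along a sequence $a\to+\infty$, they converge in $C^1_{loc}$, hence in $C^2_{loc}$, to a solution $\bp:\R\to[0,\kappa]^N$ of \eqref{TW} with
\[
\max_ip_i(0)=\beta,\qquad\bp\leq\beta\bo\ \text{ on }[0,+\infty).
\]
By Lemma \ref{lem:back}, $\bp$ is positive and $\bp\geq\nu\bo$ near $-\infty$.

Suppose that $\bp$ does not tend to $\bze$ at $+\infty$. Then some translates $\bp(\cdot+\zeta_\ell)$, with $\zeta_\ell\to+\infty$, converge in the same way to a nonzero solution of \eqref{TW} with values in $[0,\beta]^N$. This contradicts Lemma \ref{lem:back}, since $\beta<\nu$.
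\end{proof}

\subsection{Monotonicity at the edge of the front}

It remains to prove iv). Let $\bp$ be a traveling wave with speed $c$. Then $\bp=\bG*(M\bp+\bff(\bp))$, and $M\bp+\bff(\bp)\geq\bze$ by ii) and \eqref{eq:Lambda}. So $|p_i'|\leq C_4p_i$ by \eqref{eq:grad}, and
\[
\theta=\limsup_{\xi\to+\infty}\max_i\frac{p_i'(\xi)}{p_i(\xi)}
\]
is finite. We must show that $\theta<0$.

Choose $j\in[N]$ and $\zeta_\ell\to+\infty$ such that $p_j'(\zeta_\ell)/p_j(\zeta_\ell)\to\theta$. The functions $\bp(\cdot+\zeta_\ell)/|\bp(\zeta_\ell)|$ are bounded in norm by $\e^{C_4|\xi|}$, and their derivatives by $C_4\e^{C_4|\xi|}$. Moreover, $\bc(\bp(\cdot+\zeta_\ell))\to\bze$ locally uniformly. So a subsequence converges in $C^2_{loc}$ to a nonnegative solution $\bq$ of
\[
-\bD\bq''-c\bq'=\bL\bq,\qquad|\bq(0)|=1.
\]
The function $\theta\bq-\bq'$ solves the same linear system. By the definition of $\theta$, it is nonnegative and its $j$-th component vanishes at $0$. By the strong maximum principle it is null, so $\bq(\xi)=\e^{\theta\xi}\bq(0)$.

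Thus $\bq(0)$ is a nonnegative eigenvector of $\theta^2\bD+\bL$ with eigenvalue $-c\theta$. Therefore $-c\theta=k(\theta)\geq\lambda>0$, and $\theta<0$. This completes the proof of Theorem \ref{thm:TW}.

\section{Spreading speed}\label{sec:spread}

The lower estimate in Theorem \ref{thm:spread} is Corollary \ref{cor:pers}. For the upper estimate, the function $C\e^{-\ms(x-\cs t)}\bn$ solves $\partial_t\bw-\bD\partial_{xx}\bw=\bL\bw$, and it lies above $\bu_0$ at $t=0$ if $C$ is large. Since $\bff(\bu)\leq\bL\bu$, the weak maximum principle gives
\[
\bu(t,x+ct)\leq C\e^{-\ms(y+(c-\cs)t)}\bn\quad\text{for all }x>y.
\]
The right-hand side tends to $\bze$ when $c>\cs$.

\section{Estimates for the minimal wave speed}\label{sec:est}

We finally prove Theorem \ref{thm:est}. Lemma \ref{lem:mean} ii) with $\bv=\bn_{PF}(\mu^2\bD+\bL)$ gives $k(\mu)\geq\mu^2\overline d+\overline r$. With Lemma \ref{lem:mean} i), this reads
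\[
\frac{k(\mu)}\mu\geq\cs+\frac{\overline d(\mu-\ms)^2}{\mu}\quad\text{for all }\mu>0,
\]
so the minimizer is unique.

For i), monotonicity of $\lambda_{PF}$ gives $\mu d_1+\lambda/\mu\leq k(\mu)/\mu\leq\mu d_N+\lambda/\mu$, with strict inequalities if $d_1<d_N$. Take $\mu=\ms$ in the first inequality and $\mu=\sqrt{\lambda/d_N}$ in the second.

For ii) and iii), consider the identity $(\ms^2\bD+\bL)\bn=\ms\cs\bn$. By irreducibility, its $i$-th row gives $\cs>\ms d_i+l_{i,i}/\ms$. The sum of its rows gives $\cs=\ms\langle d\rangle+\langle r\rangle/\ms$. Both claims follow from the inequality of arithmetic and geometric means.

\begin{thebibliography}{99}

\bibitem{BES} G. Barles, L. C. Evans and P. E. Souganidis, Wavefront propagation for reaction-diffusion systems of PDE, \emph{Duke Math. J.} 61 (1990), 835--858.

\bibitem{BNPR} H. Berestycki, G. Nadin, B. Perthame and L. Ryzhik, The non-local Fisher--KPP equation: travelling waves and steady states, \emph{Nonlinearity} 22 (2009), 2813--2844.

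\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{FS} E. B. Fabes and D. W. Stroock, A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash, \emph{Arch. Rational Mech. Anal.} 96 (1986), 327--338.

\bibitem{Fisher} R. A. Fisher, The wave of advance of advantageous genes, \emph{Ann. Eugenics} 7 (1937), 355--369.

\bibitem{FP} J. F\"oldes and P. Pol\'a\v cik, On cooperative parabolic systems: Harnack inequalities and asymptotic symmetry, \emph{Discrete Contin. Dyn. Syst.} 25 (2009), 133--157.

\bibitem{FK} S. Friedland and S. Karlin, Some inequalities for the spectral radius of non-negative matrices and applications, \emph{Duke Math. J.} 42 (1975), 459--490.

\bibitem{G1} L. Girardin, Non-cooperative Fisher--KPP systems: traveling waves and long-time behavior, \emph{Nonlinearity} 31 (2018), 108--164; arXiv:1612.05774.

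\bibitem{G2} L. Girardin, Non-cooperative Fisher--KPP systems: asymptotic behavior of traveling waves, arXiv:1707.08770.

\bibitem{G3} L. Girardin, Persistence, extinction and spreading properties of non-cooperative Fisher--KPP systems in space-time periodic media, arXiv:2305.18857.

\bibitem{GN} L. Girardin and G. Nadin, Planar pulsating traveling wave solutions of non-cooperative Fisher--KPP systems in space-time periodic media, arXiv:2506.22003.

\bibitem{GR} Q. Griette and G. Raoul, Existence and qualitative properties of travelling waves for an epidemiological model with mutations, \emph{J. Differential Equations} 260 (2016), 7115--7151.

\bibitem{Hof} J. Hofbauer, A general cooperation theorem for hypercycles, \emph{Monatsh. Math.} 91 (1981), 233--240.

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, \'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique, \emph{Bull. Univ. \'Etat Moscou, S\'er. Int. A} 1 (1937), 1--25.

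\bibitem{Ma} S. Ma, Traveling wavefronts for delayed reaction-diffusion systems via a fixed point theorem, \emph{J. Differential Equations} 171 (2001), 294--314.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Springer, New York, 1984.

\bibitem{Wang} H. Wang, Spreading speeds and traveling waves for non-cooperative reaction-diffusion systems, \emph{J. Nonlinear Sci.} 21 (2011), 747--783.

\bibitem{Wein} H. F. Weinberger, Long-time behavior of a class of biological models, \emph{SIAM J. Math. Anal.} 13 (1982), 353--396.

\end{thebibliography}

\end{document}
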